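# Islands for Reflected Entropy with Arbitrary Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The islands formula of Chandrasekaran, Miyaji and Rath expresses the reflected entropy as the minimum of an area term plus a matter term. We study it in random tensor networks with an arbitrary matter state, assuming that the entanglement island of the combined region is sharply defined. We prove a corrected formula that holds for every such state up to a logarithmic error. When the cross section is also sharply defined, we prove the original formula, matter term included, with vanishing error. Without that condition the original formula can fail at leading order, even when the ordinary entropies obey the islands rule. Finally, we prove that the entanglement of purification and its regularization equal the cross section, at leading order, in every network of maximally entangled links with a unique entanglement wedge.

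## 1. Introduction

Recent progress on the black hole information problem rests on a rule for fine-grained entropy. One adjoins to the radiation an island in the gravitating region, and minimizes the sum of an area term and a matter entropy [1]. It is natural to ask whether finer probes of entanglement obey similar rules.

One such probe is the reflected entropy [2]. The operator $\sqrt{\rho_{AB}}$ is a unit vector in a doubled system $ABA^*B^*$, and $S_R(A:B)$ is the entropy of $AA^*$ in that vector. Chandrasekaran, Miyaji and Rath [3] (see also [4]) proposed that it equals

$$S_R^{\rm isl}=\min_{I_A\sqcup I_B=\mathrm{Is}(AB)}\Big[S_R^{\rm eff}(A\cup I_A:B\cup I_B)+\frac{\mathrm{Area}[\partial I_A\cap\partial I_B]}{2G_N}\Big].\tag{1}$$

Their derivation assumes replica symmetry and an analytic continuation. They conjectured that (1) holds to all orders in $G_N$, and suggested an analogue for the entanglement of purification $E_P$.

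Such statements can be decided in random tensor networks [5], which model fixed-area states of gravity. The strongest result so far is due to Akers, Faulkner, Lin and Rath [7], completing the program of [6]. For networks of maximally entangled links with a unique entanglement wedge, they proved $S_R=2E_W+O(1)$, where $E_W$ is the cross section. Their proof replaces $\sqrt\rho$ by a multiple of $\rho$. This requires a flat spectrum, and it does not reach the matter term in (1).

In this paper we allow any matter state and prove three results.

1. A formula for $S_R$ that needs no assumption on the cross section (Theorem 1). It can differ from (1) at order $1/G_N$.
2. Eq. (1) itself, when the cross section is sharp (Theorem 2). For many matter species the error is exponentially small, which proves the all-orders conjecture in this model.
3. The conjecture $E_P=E_W$ [11], for all the networks considered in [7] (Theorem 3). The previous bound, $E_P\ge\frac12S_R^{(2)}$ [12], gives this only when the second Rényi reflected entropy equals $2E_W$. Our result also covers the regularized $E_P$. This is a stronger statement, since $E_P$ is not additive [13].

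Leading-order corrections to the ordinary entropy formula were found by Akers and Penington [8]. They were established for networks with two competing cuts by Cheng et al. [9]. The second paper of [6] anticipated that similar subtleties would affect $S_R$. We borrow the centering of random tensors from [7] and from the decoupling theorem of Colomer and Winter [14].

Section 2 states the theorems and compares the new formula with (1). Section 3 proves Theorems 1 and 2. Section 4 gives examples, including the counterexample to (1), and Section 5 discusses the scope of the results. Theorem 3 is proved in Appendix A.

## 2. Islands Formula

### 2.1 Statement

**The model.** The gravitating region is a set $\mathcal V$ of $n$ vertices. The non-gravitating systems are $A$, $B$ and $C$. Each vertex and each system carries a finite-dimensional Hilbert space.

The effective state $\varphi$ is a unit vector on all these spaces. It is a product of maximally entangled links and an arbitrary pure matter state. A link of dimension $\chi$ contributes $\log\chi$ to $\mathrm{Area}/4G_N$. The fine-grained state is

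$$\psi=\Big(\bigotimes_{v\in\mathcal V}\langle g_v|\Big)\varphi,\qquad \tilde\rho=\mathrm{tr}_C|\psi\rangle\langle\psi|,\qquad\rho=\tilde\rho/\mathrm{tr}\tilde\rho,$$

where the $g_v$ are independent standard complex Gaussian vectors. Haar random tensors give the same distribution of $\rho$.

Fix $\Gamma\subset\mathcal V$, which plays the role of $\mathrm{Is}(AB)$, and put

$$\omega=\varphi_{AB\Gamma},\qquad\Phi=\sqrt\omega,\qquad L=1+2\log\dim\mathcal H_{AB\Gamma}.$$

System labels on a vector denote its reduced density matrix. In holographic scaling $L\sim1/G_N$. The bracket in (1) equals $S_R(AI_A:BI_B)_\omega$, the cross section being the set of links from $AI_A$ to $BI_B$.

Logarithms are natural and $\|\cdot\|_p$ is the Schatten norm. The letter $\kappa$ denotes constants that depend only on $n$.

**Sharp surfaces.** For disjoint systems $S$ and $Y$, define

$$e(S|Y)=\inf\big\{\|\varphi_{SY}-\mu\|_1+\sqrt\lambda\ :\ 0\le\mu\le\lambda\,1_S\otimes\xi_Y,\ \mathrm{tr}\mu\le1,\ \xi\text{ a state}\big\}.$$

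This is at most $1$. It is also at most $2\epsilon+e^{-H^\epsilon_{\min}(S|Y)/2}$, where $H^\epsilon_{\min}$ is the smooth conditional min-entropy.

The *error* of a bipartition is the largest $e(S|Y)$, where $Y$ is one whole side and $S$ is a nonempty set of vertices on the other side. A surface is *sharp* when its error is small. This is the one-shot condition of [8, 9]. We write $\eta$ for the error of $AB\Gamma\,|\,C\Gamma^c$ in $\varphi$.

**The corrected formula.** Regard an operator $Y$ on $AB\Gamma$ as a vector on the doubled system. A *cut* is any subset $\Sigma\subset\Gamma\sqcup\Gamma^*$, not necessarily mirror symmetric. Let $\|Y\|_{\Sigma,p}$ be the $\ell^p$ norm of the Schmidt coefficients of $Y$ between $AA^*\Sigma$ and the rest. Define

$$\mathcal K_E=\{Y:\|Y\|_{\Sigma,\infty}\le e^{-E/2}\text{ for all }\Sigma\},\qquad f(E)=\min_{Y\in\mathcal K_E}\|\Phi-Y\|_2^2,$$

$$\mathcal S=\int_0^\infty\big(1-f(E)\big)\,dE-3.\tag{2}$$

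Informally, $1-f(E)$ is the weight of the part of $\Phi$ that has entanglement at least $E$ across all cuts at once. It is the value of a convex problem involving only the effective state.

**Theorem 1.** For every effective state,
$$|\mathbb E\,S_R(A:B)-\mathcal S|\le2\log L+\kappa\,(1+\eta^{1/4}L).$$

**Theorem 2.** Let $\Gamma=I_A\sqcup I_B$. Let $\eta'$ be the error of $AA^*I_AI_A^*\,|\,BB^*I_BI_B^*$ in $\Phi$, and put $\varepsilon=\eta^{1/4}+\eta'$. Then the ordered spectra of $(\sqrt\rho)_{AA^*}$ and $\Phi_{AA^*I_AI_A^*}$ have expected $\ell^1$ distance at most $\kappa\varepsilon$, and
$$\mathbb E\,\Big|S_R(A:B)-S_R^{\rm eff}(A\cup I_A:B\cup I_B)-\frac{\mathrm{Area}[\partial I_A\cap\partial I_B]}{2G_N}\Big|\le\kappa L\sqrt\varepsilon.$$

The entanglement of purification $E_P$ is the minimum of $S(AA')$ over purifications of $\rho$ on $AA'BB'$. Its regularization is $E_P^\infty=\lim_mE_P(\rho^{\otimes m})/m\le E_P$. This is the entanglement cost of preparing $\rho$ with sublinear communication [10].

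**Theorem 3.** Let $\varphi$ consist of links of dimensions $D^{w_e}$, with the graph and the weights $w_e>0$ fixed. Suppose $\Gamma$ is the unique minimizer of $S(ABI)_\varphi$ over $I\subset\mathcal V$, and let $E_W=S_R^{\rm isl}/2$. With probability tending to one as $D\to\infty$,
$$E_W-O(\log\log D)\le E_P^\infty(A:B)\le E_P(A:B)\le E_W+o(1).$$

Maximally entangled Hawking pairs count as links, so Theorem 3 includes the islands they produce.

### 2.2 Consistency Checks

- *For a single cut, (2) is the von Neumann entropy.*

Take a unit vector with Schmidt coefficients $s_i$. Its squared distance from the ball $\|\cdot\|_\infty\le e^{-E/2}$ is $\sum_i(s_i-e^{-E/2})_+^2$. Direct integration gives
$$\int_0^\infty\Big[1-\sum_i(s_i-e^{-E/2})_+^2\Big]dE=-\sum_is_i^2\log s_i^2+3.\tag{3}$$

- *The least entropy over all cuts is $S_R^{\rm isl}$.*

Put $G(I,J)=S(AA^*IJ^*)_\Phi$. Since $\Phi$ is Hermitian, $G(I,J)=G(J,I)$. Strong subadditivity then gives
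$$2G(I,J)\ge G(I\cup J,I\cup J)+G(I\cap J,I\cap J).\tag{4}$$
So a symmetric cut attains the minimum. If the minimizer in (1) is unique, (4) shows that it is unique among all cuts.

- *Eq. (1) is an upper bound, and it is accurate up to modular fluctuations.*

Let $\Delta$ be the largest standard deviation of $-\log\Phi_{AA^*\Sigma}$ in the state $\Phi$, over all cuts. Links do not contribute to $\Delta$. Then
$$S_R^{\rm isl}-\kappa(1+\Delta)-\log L\le\mathcal S\le S_R^{\rm isl}.\tag{5}$$
The upper bound follows from (3), because $\mathcal K_E$ lies inside the ball of each single cut. The lower bound is proved in Section 3.5.

With links only, $\Phi\in\mathcal K_E$ for all $E\le2E_W$. Hence $|\mathcal S-2E_W|\le3$, in agreement with [7].

## 3. Gaussian Integral Argument

### 3.1 Centered tensors

Put $k=|\Gamma|$, $V=\bigotimes_{v\in\Gamma}\langle g_v|$, $P_v=|g_v\rangle\langle g_v|-1$ and $P_S=\bigotimes_{v\in S}P_v$. Wick's theorem gives $\mathbb E|\mathrm{tr}(MP_v)|^2=\|M\|_2^2$.

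The first lemma is a Gaussian version of the decoupling argument in [14].

**Lemma 1.** Let $O_v$, $v\in S$, be independent random Hermitian operators on distinct sites. Suppose each is a signed sum of at most four positive operators of mean $1$, and that $\mathbb E|\mathrm{tr}(MO_v)|^2\le4\|M\|_2^2$ for all $M$. Then
$$\mathbb E\|\mathrm{tr}_S(\varphi_{SY}O_S)\|_1\le4^{|S|}e(S|Y).$$

*Proof.* Take $\mu,\lambda,\xi$ as in the definition of $e$. Split $\varphi_{SY}-\mu$ into positive and negative parts. The first hypothesis bounds its contribution by $4^{|S|}\|\varphi_{SY}-\mu\|_1$.

For $X=\mathrm{tr}_S(\mu O_S)$, Hölder's inequality gives $\|X\|_1\le\|\xi^{-1/4}X\xi^{-1/4}\|_2$. The second hypothesis tensorizes over independent sites, so
$$\mathbb E\|X\|_1^2\le4^{|S|}\,\mathrm{tr}(\mu\,\xi^{-1/2}\mu\,\xi^{-1/2})\le4^{|S|}\lambda.\qquad\square$$

For an operator $Y$ on $AB\Gamma$, define two random operators on $AB$:
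$$Z(Y)=\mathrm{tr}_\Gamma(YP_\Gamma),\qquad Z^\circ(Y)=\Big(\bigotimes_v\langle a_v|\Big)Y\Big(\bigotimes_v|b_v\rangle\Big).$$
Here $a_v,b_v$ are independent standard Gaussians. Thus $Z^\circ$ is the doubled network with independent tensors on its two halves. Both maps preserve Hilbert–Schmidt inner products on average:
$$\mathbb E\langle Z(Y),Z(Y')\rangle=\mathbb E\langle Z^\circ(Y),Z^\circ(Y')\rangle=\langle Y,Y'\rangle.\tag{6}$$

We relate them by the standard polarization of Gaussian chaos [15]. The vectors $g_v^\pm=(a_v\pm b_v)/\sqrt2$ are independent standard Gaussians. For $x\in\{\pm1\}^\Gamma$ and $J\subset\Gamma$, write $g^x=(g_v^{x_v})_v$ and $x^J=\prod_{v\in J}x_v$. Let $V_J$ be the map $V$ built from $b_v$ on $J$ and from $a_v$ elsewhere.

For any function $F$ of the tensors, put $\mathcal DF=\sum_xx^\Gamma F(g^x)$. We have $|g^+\rangle\langle g^+|-|g^-\rangle\langle g^-|=|a\rangle\langle b|+|b\rangle\langle a|$ at each vertex, and therefore
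$$V(g^x)=2^{-k/2}\sum_Jx^JV_J,\qquad\mathcal DZ(Y)=\sum_JV_JYV_{\Gamma\setminus J}^\dagger.\tag{7}$$

For an operator on $AB$, let $\|\cdot\|_{R,p}$ be the $\ell^p$ norm of its Schmidt coefficients across $AA^*|BB^*$.

**Lemma 2.** For any norm and any $p\ge1$, $\mathbb E\|Z(Y)\|^p\le2^{kp}\,\mathbb E\|Z^\circ(Y)\|^p$. Moreover,
$$\mathbb E\|Z^\circ(Y)\|_{R,1}\le\min_\Sigma\|Y\|_{\Sigma,1},\qquad\mathbb E\|Z^\circ(Y)\|_{R,4}^4=\sum_\Sigma\|Y\|_{\Sigma,4}^4.$$

*Proof.* Averaging $\mathcal DZ(Y)$ over the $g_v^-$ gives $Z(Y)$ evaluated at $g^+$. Each of the $2^k$ terms of $\mathcal DZ(Y)$ in (7) is distributed as $Z^\circ(Y)$. Jensen's inequality and the triangle inequality give the first claim.

A unit product vector across $\Sigma$ is mapped by $Z^\circ$ to a product vector of mean square norm one. Summing over a Schmidt decomposition of $Y$ gives the second claim.

The third is the usual purity formula [5], which follows from $\mathbb E\,|a\rangle\langle a|^{\otimes2}=1+\mathrm{Swap}$. $\square$

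### 3.2 The canonical purification

The next lemma expresses the fine-grained canonical purification through the effective one. It makes no assumption on the spectrum of $\omega$.

**Lemma 3.** $\mathbb E\|\sqrt\rho-Z(\Phi)\|_2^2\le\kappa\sqrt\eta$.

*Proof.* We use the Powers–Størmer inequality $\|\sqrt X-\sqrt Y\|_2^2\le\|X-Y\|_1$ for $X,Y\ge0$ [16].

*Step 1: removing the exterior.* Contract only the tensors outside $\Gamma$, and let $\tau$ be the resulting unnormalized state on $AB\Gamma$. Then $\tilde\rho=V\tau V^\dagger$ and
$$\tau-\omega=\sum_{\varnothing\ne S\subset\Gamma^c}\mathrm{tr}_S(\varphi_{SAB\Gamma}P_S).$$
Lemma 1 gives $\mathbb E\|\tau-\omega\|_1\le\kappa\eta$.

Put $\sigma=\Phi V^\dagger V\Phi$. Up to a fixed isometry and a transpose, $\sigma$ and $\omega$ are the states of $V\varphi$ and $\varphi$ on $C\Gamma^c$. The same argument therefore gives $\mathbb E\|\sigma-\omega\|_1\le\kappa\eta$.

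Let $\rho_0=V\omega V^\dagger$, so that $\mathrm{tr}\rho_0=\mathrm{tr}\sigma$. The map $V$ is independent of $\tau$ and $\mathbb EV^\dagger V=1$. Hence $\mathbb E\|\tilde\rho-\rho_0\|_1\le\mathbb E\|\tau-\omega\|_1$. Together with $\|\rho-\tilde\rho\|_1=|1-\mathrm{tr}\tilde\rho|$, these bounds give
$$\mathbb E\|\rho-\rho_0\|_1\le\kappa\eta,\qquad\mathbb E|1-\mathrm{tr}\tilde\rho|\le\kappa\eta.\tag{8}$$
It remains to compare $\sqrt{\rho_0}$ with $Z=Z(\Phi)$.

*Step 2: polarizing the square root.* Write $X\approx X'$ when $\mathbb E\|X-X'\|_2^2\le\kappa\eta$. Take the polar decomposition $V\Phi=U\sqrt\sigma$. Then $\sqrt{\rho_0}=U\sqrt\sigma U^\dagger$. Since $\sqrt\sigma\approx\Phi$ and $U$ is a contraction,
$$V\Phi\approx U\Phi,\qquad\sqrt{\rho_0}\approx U\Phi U^\dagger.\tag{9}$$

Let $U_J$ be the contraction associated with $V_J$. Put $U'_x=2^{-k/2}\sum_Jx^JU_J$, which has norm at most $2^{k/2}$. By (7) and (9),
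$$U(g^x)\Phi\approx V(g^x)\Phi\approx U'_x\Phi.$$
It follows that $\sqrt{\rho_0(g^x)}\approx U'_x\Phi\,(U'_x)^\dagger$. Summing with the signs $x^\Gamma$ gives
$$\mathcal D\sqrt{\rho_0}\approx\sum_JU_J\Phi U_{\Gamma\setminus J}^\dagger\approx\sum_JU_J\Phi V_{\Gamma\setminus J}^\dagger\approx\sum_JV_J\Phi V_{\Gamma\setminus J}^\dagger=\mathcal DZ.\tag{10}$$
The second relation uses $\|U_J\|_\infty\le1$. The third uses that $V_{\Gamma\setminus J}$ is independent of $(U_J,V_J)$, so it preserves the mean square norm of $(U_J-V_J)\Phi$.

*Step 3: conclusion.* The operator $Z(g^+)$ has mean zero in each $g_v^+$ separately. Hence $\mathbb E\langle Z(g^+),\mathcal DF\rangle=\mathbb E\langle Z,F\rangle$ for every square-integrable $F$.

Take $F=\sqrt{\rho_0}-Z$. By (6), (10) and Cauchy–Schwarz, $|\mathbb E\langle Z,\sqrt{\rho_0}\rangle-1|\le\kappa\sqrt\eta$. Both $Z$ and $\sqrt{\rho_0}$ have mean square norm one. Therefore $\mathbb E\|\sqrt{\rho_0}-Z\|_2^2\le\kappa\sqrt\eta$. $\square$

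### 3.3 Proof of Theorem 1

For an operator $X$ on $AB$, let $f_X(E)$ be its squared distance from the ball $\|\cdot\|_{R,\infty}\le e^{-E/2}$. We compare $f_Z$ with $f$, where again $Z=Z(\Phi)$.

Fix $E$ and put $t=e^{-E/2}$. Let $\Phi_0$ be the point of $\mathcal K_E$ nearest to $\Phi$, and let $\Phi_1=\Phi-\Phi_0$. Then $\|\Phi_1\|_2^2=f(E)$. Also $\|\Phi_0\|_2\le1$, because $\mathcal K_E$ is convex and contains $0$.

The nearest point maximizes $\mathrm{Re}\langle\Phi_1,\cdot\rangle$ on $\mathcal K_E$. The dual of a maximum of norms is the infimal convolution of the dual norms. Hence
$$\mathrm{Re}\langle\Phi_1,\Phi_0\rangle=t\,\mathcal N,\qquad\mathcal N=\min\Big\{\sum_\Sigma\|Y_\Sigma\|_{\Sigma,1}:\sum_\Sigma Y_\Sigma=\Phi_1\Big\}.\tag{11}$$

*Lower bound on $f_Z$.* Put $W=Z(\Phi_1)$. Applying Lemma 2 to each $Y_\Sigma$ gives $\mathbb E\|W\|_{R,1}\le2^k\mathcal N$. If $\|X\|_{R,\infty}\le2^{-k}t$, then
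$$\|Z-X\|_2^2\ge2\mathrm{Re}\langle W,Z-X\rangle-\|W\|_2^2\ge2\mathrm{Re}\langle W,Z\rangle-2^{1-k}t\|W\|_{R,1}-\|W\|_2^2.$$
Minimize over $X$ and average, using (6) and (11):
$$\mathbb Ef_Z(E+2k\log2)\ge2\mathrm{Re}\langle\Phi_1,\Phi\rangle-2t\mathcal N-\|\Phi_1\|_2^2=f(E).\tag{12}$$

*Upper bound on $f_Z$.* Every cut has $\|\Phi_0\|_{\Sigma,4}^4\le t^2$. Lemma 2 and the inequality $(s-t')_+\le s^2/4t'$ give $\mathbb Ef_{Z(\Phi_0)}(E-u)\le\kappa e^{-u}$. Distance to a set is 1-Lipschitz and $Z=Z(\Phi_0)+W$, so
$$\big(\mathbb Ef_Z(E-u)\big)^{1/2}\le f(E)^{1/2}+\kappa e^{-u/2}.\tag{13}$$

*Integration.* Let $\bar f=\mathbb Ef_{\sqrt\rho}$. The functions $f$, $\bar f$ and $\mathbb Ef_Z$ take values in $[0,1]$. Lemma 3 gives $|\bar f-\mathbb Ef_Z|\le\kappa\eta^{1/4}$. Taking $u=2\log L$ in (13), we obtain
$$\bar f(E-2\log L)-\kappa(\eta^{1/4}+L^{-1})\le f(E)\le\bar f(E+2k\log2)+\kappa\eta^{1/4}.$$

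Integrate over $0\le E\le L$. A shift of the argument by $u$ changes such an integral by at most $|u|$.

All Schmidt ranks are at most $e^L$, so vectors in the relevant balls have norm at most $e^{(L-E)/2}$. Thus $1-f$ and $1-\bar f$ are at most $2e^{(L-E)/2}$, and their integrals over $E>L$ are at most $4$.

Finally, (3) gives $\int_0^\infty(1-\bar f)\,dE=\mathbb ES_R+3$. This proves the theorem. $\square$

### 3.4 Proof of Theorem 2

Let $h_v$ be $P_v$ regarded as a vector on $vv^*$. Then $Z=H_AH_B\Phi$, where $H_A=\bigotimes_{v\in I_A}\langle h_v|$ and $H_B$ is defined likewise. Wick's theorem gives
$$|h_v\rangle\langle h_v|=1+P_v\otimes1+1\otimes\bar P_v+Q_v,\qquad(Q_v)_{ij,i'j'}={:}g_i\bar g_j\bar g_{i'}g_{j'}{:}\,,\tag{14}$$
where the colons denote Wick ordering.

The second moment of $Q_v$ has $2!\,2!$ pairings, so $\mathbb E|\mathrm{tr}(MQ_v)|^2\le4\|M\|_2^2$. Also
$$Q_v=|h_v\rangle\langle h_v|+1-|g_v\rangle\langle g_v|\otimes1-1\otimes|\bar g_v\rangle\langle\bar g_v|$$
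is a signed sum of four positive operators of mean $1$. So Lemma 1 applies to the three random terms in (14), acting on the sites $v$, $v^*$ and $vv^*$ respectively.

Write $X=AA^*I_AI_A^*$ and $Y=BB^*I_BI_B^*$, and measure distances in expected trace norm. Expanding (14) over $I_A$ shows that $(H_A\Phi)_Y$ is within $\kappa\eta'$ of $\Phi_Y$. Likewise, $(H_B\Phi)_X$ is within $\kappa\eta'$ of $\Phi_X$.

The map $H_B$ is independent of $H_A$, and $\mathbb EH_B^\dagger H_B=1$. Applying it to the first estimate shows that $Z_{BB^*}$ is within $\kappa\eta'$ of $(H_B\Phi)_{BB^*}$. The latter has the same nonzero spectrum as $(H_B\Phi)_X$. By Lemma 3, $Z_{BB^*}$ is also within $\kappa\eta^{1/4}$ of $(\sqrt\rho)_{BB^*}$.

The $\ell^1$ distance between ordered spectra is at most the trace norm distance. This proves the claim about spectra.

The entropy bound follows from the Fannes–Audenaert inequality [17]. Two distributions on at most $e^L$ points at $\ell^1$ distance $2T$ have entropies differing by at most $TL+h_2(T)$, where the binary entropy obeys $h_2(T)\le2\sqrt T$. $\square$

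### 3.5 Proof of the lower bound in (5)

Let $p_\Sigma(E)$ be the total weight of the eigenvalues of $\Phi_{AA^*\Sigma}$ above $e^{-E}$. The reduced operator of $Z^\circ(\Phi)$ on $AA^*$ is
$$\varrho=\sum_\Sigma\mathrm{tr}_\Sigma(\Phi_{AA^*\Sigma}P_\Sigma),$$
now with independent $P$'s on all $2k$ vertices.

Split each $\Phi_{AA^*\Sigma}$ at the eigenvalue $e^{-E}$. This gives $\varrho=\varrho_1+\varrho_2$, with $\mathbb E\|\varrho_1\|_1\le\kappa\sum_\Sigma p_\Sigma(E)$ and $\mathbb E\|\varrho_2\|_2^2\le\kappa e^{-E}$.

The proof of (12) applies to $Z^\circ$ with no shift. Using $(s-t)_+^2\le(s^2-t^2)_+$, we find
$$f(E-u)\le\mathbb E\,\mathrm{tr}(\varrho-e^{u-E})_+\le\mathbb E\|\varrho_1\|_1+\tfrac14e^{E-u}\,\mathbb E\|\varrho_2\|_2^2\le\kappa\sum_\Sigma p_\Sigma(E)+\kappa e^{-u}.$$

By (4), each modular Hamiltonian $-\log\Phi_{AA^*\Sigma}$ has mean at least $S_R^{\rm isl}$. Hence $\int_0^{S_R^{\rm isl}}p_\Sigma\,dE\le\Delta$. Take $u=\log L$ and integrate over $0\le E\le S_R^{\rm isl}$. Since $S_R^{\rm isl}\le L$, this gives (5). $\square$

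## 4. Phase Transitions

### Example 1: The first quantum correction

Take links of dimensions $D^{w_e}$ and any matter state of fixed dimension. Suppose area alone selects a unique $\Gamma$ and a unique cross section.

For links, each min-entropy $H_{\min}(S|Y)$ entering $\eta$ or $\eta'$ is the increase in area when $S$ is moved across the surface. It is a positive multiple of $\log D$, by uniqueness and (4). Matter lowers it by at most a constant.

So $\eta$ and $\eta'$ decay as powers of $D$. Theorem 2 then gives (1), including the $O(1)$ term $S_R^{\rm eff}$, with an error that decays as a power of $D$.

### Example 2: Many species

Take $\varphi=\varphi_0^{\otimes c}$, so that areas and matter entropies both scale as $c\sim1/G_N$. In this regime the matter decides where the island lies. Suppose $\Gamma$ uniquely minimizes the generalized entropy $S(ABI)_\varphi$, and the minimizer in (1) is unique.

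Each conditional von Neumann entropy $H(S|Y)$ relevant to $\eta$ or $\eta'$ is the increase in entropy when $S$ is moved across the surface. It is strictly positive, again by uniqueness and (4).

The quantum equipartition theorem [18] states that
$$H_{\min}^\epsilon(S^c|Y^c)\ge cH(S|Y)-O\big(\sqrt{c\log(2/\epsilon^2)}\big)\qquad\text{for }c\ge\tfrac85\log_2(2/\epsilon^2).$$
Choosing $\epsilon=e^{-\alpha c}$ with $\alpha$ small makes $\eta$ and $\eta'$ exponentially small. Since $L=O(c)$, Theorem 2 gives
$$\mathbb E\,|S_R-S_R^{\rm isl}|\le e^{-\Omega(c)}.$$
Away from phase transitions, (1) therefore holds to all orders in $G_N$.

### Example 3: A transition that splits in two

Take a single vertex $v$, joined to $A$ and $B$ by links of dimensions $D^x$ and $D^y$, with $x+y>1$. The matter consists of two $D$-dimensional systems, $a$ in $A$ and $b$ at $v$. Their state, purified by $C$, is
$$\varphi_{ab}=\frac{1+\mathrm{Swap}}{D(D+1)}.$$
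The island $\Gamma=\{v\}$ is sharp, since $\varphi_{bC}\le D\,1_b\otimes\varphi_C$ gives $\eta\le D^{(1-x-y)/2}$.

Every marginal of $\varphi$ on a union of $A,B,C,v$ has a flat spectrum. The usual rank and purity bounds [5] then give the ordinary islands formula for $S(A)$, $S(B)$ and $S(AB)$, up to $O(1)$.

The canonical purification, however, is a superposition of two link states:
$$\Phi=\beta(\Phi^{(1)}+\Phi^{(2)}),\qquad\beta^2=\frac{D}{2(D+1)},\qquad\langle\Phi^{(1)},\Phi^{(2)}\rangle=\frac1D.$$
The matter links are $aa^*$ and $bb^*$ in $\Phi^{(1)}$. They are $ab^*$ and $ba^*$ in $\Phi^{(2)}$. In units of $\log D$, the entropies across the cuts are:

| $\Sigma$ | $\varnothing$ | $\{v\}$ or $\{v^*\}$ | $\{v,v^*\}$ |
|---|---|---|---|
| $\Phi^{(1)}$ | $2x$ | $x+y+1$ | $2y$ |
| $\Phi^{(2)}$ | $2x+2$ | $x+y+1$ | $2y$ |

The two minima are $m_1=2\min(x,y)\log D$ and $m_2=2\min(x+1,y)\log D$.

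We first bound $f$ from above. For $E\le m_1-\log2$ we have $\Phi\in\mathcal K_E$, so $f=0$. For $E\le m_2$ we have $\beta\Phi^{(2)}\in\mathcal K_E$, so $f\le\frac12$.

For lower bounds, any $Y\in\mathcal K_E$ obeys $|\langle\Phi^{(j)},Y\rangle|\le e^{(m_j-E)/2}$. Also $\langle\Phi^{(1)},\Phi\rangle\ge1/\sqrt2$. Testing $\Phi-Y$ against $\Phi^{(1)}$ and against $\Phi$ gives
$$\sqrt f\ge\tfrac1{\sqrt2}-e^{(m_1-E)/2},\qquad\sqrt f\ge1-\sqrt2\,e^{(m_2-E)/2}.$$

Hence $\mathcal S=\frac12(m_1+m_2)+O(1)$, and Theorem 1 yields
$$\mathbb E\,S_R=\big[\min(x,y)+\min(x+1,y)\big]\log D+O(\log\log D).\tag{15}$$

We now evaluate (1). The vector $\sqrt{\varphi_{ab}}$ has one Schmidt coefficient $\beta(1+1/D)$ and $D^2-1$ coefficients $\beta/D$. So $S_R^{\rm eff}(a:b)=\log D+O(1)$, and
$$S_R^{\rm isl}=\min(2x+1,2y)\log D+O(1).\tag{16}$$

Eqs. (15) and (16) disagree throughout $x<y<x+1$. At $x=1$, $y=\frac32$, the true value is $\frac52\log D$, while (1) gives $3\log D$. The predicted transition at $y=x+\frac12$ is replaced by two transitions, at $y=x$ and $y=x+1$.

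## 5. Discussion

### Generalizations

The theorems concern finite networks, which model a static slice. We have not derived them from a gravitational path integral, nor treated the covariant maximin prescription of [3].

Theorem 1 computes the ensemble average. It is informative only when the island of $AB$ is sharp, so it excludes the Page transition of $AB$ itself. Theorem 3 is restricted to maximally entangled links, and the islands formula for $E_P$ with general matter remains open.

### Interpretation of Results

Eq. (1) averages over the branches of the canonical purification and then chooses one cross section. In Example 3 each branch chooses its own cross section, and the average is taken afterwards. Eq. (2) makes this rule meaningful when no decomposition into branches is given.

The mechanism is the incompressibility of [8]. The new feature is that taking the square root can create it from a state whose marginals are all flat. The validity of the islands rule for the ordinary entropies therefore does not imply (1). By (5), a sufficient condition at leading order is that modular fluctuations in the doubled matter state are small compared with $1/G_N$.

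## Appendix A: Entanglement of Purification

The difficulty in Theorem 3 is that the optimal purification may depend on the random tensors. We therefore begin with a deterministic bound that holds for all purifications.

**Lemma 4.** Let $\rho$ be a state on $AB$ of rank at most $d$, with $d\rho\le M+N$ for Hermitian $M,N$. Take any purification on $AA'BB'$ and any real $r,\ell$. The total weight $p$ of the eigenvalues $\ge e^{-r}$ of the state on $AA'$ satisfies
$$p\le\big(\|N\|_\infty+3e^{r-\ell/2}\|M\|_{R,\infty}\big)^{1/2}+\big(e^{\ell+2}\|\rho\|_\infty\big)^{1/2}.$$

*Proof.* View the purification as a map $X:A'B'\to AB$ with $XX^\dagger=\rho$. Its Schmidt decomposition is $X=\sum_is_i\,\alpha_i\otimes\beta_i$, where $\alpha_i:A'\to A$ and $\beta_i:B'\to B$ are orthonormal families. Let $X_r$ keep the terms with $s_i^2\ge e^{-r}$. Then $p=\langle X,X_r\rangle$.

The marginals of $X^\dagger X$ are $\mu=\sum_is_i^2\alpha_i^\dagger\alpha_i$ and $\mu'=\sum_is_i^2\beta_i^\dagger\beta_i$. We may restrict $A'$ and $B'$ to their supports.

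For integers $a\ge0$, let $Q_a$ project onto the eigenvalues of $\mu$ in $(e^{-a-1},e^{-a}]$, and put $p_a=\mathrm{tr}\,\mu Q_a$. Then
$$\mathrm{rank}\,Q_a\le e^{a+1}p_a,\qquad\|\mu Q_a\|_2^2\le e^{-a}p_a.$$
Define $Q'_b$ and $p'_b$ from $\mu'$ in the same way. Put $Q=\sum_{a+b<\ell}Q_a\otimes Q'_b$ and $Y=X_r(1-Q)$, so that
$$p=\langle XQ,X_r\rangle+\langle X,Y\rangle.$$

The rank of $Q$ is at most $e^{\ell+2}$. The first term is therefore at most $\|XQ\|_2\le(e^{\ell+2}\|\rho\|_\infty)^{1/2}$.

For the second term, $X^\dagger Y$ has rank at most $d$. Hence
$$|\langle X,Y\rangle|^2\le d\,\mathrm{tr}(\rho YY^\dagger)\le\|N\|_\infty+\|M\|_{R,\infty}\|YY^\dagger\|_{R,1}.$$

It remains to bound the last norm. With $i,j$ running over the terms kept in $X_r$,
$$YY^\dagger=\sum_{a+b\ge\ell}\ \sum_{i,j}s_is_j\;\alpha_iQ_a\alpha_j^\dagger\otimes\beta_iQ'_b\beta_j^\dagger.$$
For these terms $s_is_j\le e^rs_i^2s_j^2$. Summing over all $i,j$ we also have $\sum_{i,j}s_i^2s_j^2\|\alpha_iQ_a\alpha_j^\dagger\|_2^2=\|\mu Q_a\|_2^2$, and similarly for $\beta$. The triangle inequality and Cauchy–Schwarz give
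$$\|YY^\dagger\|_{R,1}\le e^r\sum_{a+b\ge\ell}\|\mu Q_a\|_2\|\mu'Q'_b\|_2\le e^r\sum_{a+b\ge\ell}e^{-(a+b)/2}\sqrt{p_ap'_b}\le3e^{r-\ell/2}.$$
The last step uses $\sum_{a+b=j}\sqrt{p_ap'_b}\le1$ for each integer $j$. $\square$

**Proof of Theorem 3.** Here $\omega=\Pi/d$, where $\Pi$ is a projector of rank $d$. By uniqueness there is $\gamma>0$ with $S(ABI)_\varphi\ge\log d+\gamma\log D$ for all $I\ne\Gamma$. As in Example 1, $\eta\le D^{-\gamma/2}$.

Below, $K$ denotes a sufficiently large fixed power of $\log D$. All estimates hold with probability tending to one.

*Step 1: a norm estimate.* The noncommutative Khintchine inequality [19] states that, for matrices $M_i$, independent standard Gaussians $g_i$ and integer $q\ge1$,
$$\mathbb E\Big\|\sum_ig_iM_i\Big\|_{2q}^{2q}\le q^q\max\Big\{\mathrm{tr}\Big(\sum_iM_iM_i^\dagger\Big)^q,\ \mathrm{tr}\Big(\sum_iM_i^\dagger M_i\Big)^q\Big\}.$$
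The two traces are the $2q$-th powers of the Schatten norms obtained by assigning the index $i$ to the columns or to the rows. The inequality can therefore be iterated [20].

Let the matrix $G$ come from a unit tensor by contracting $j$ legs with independent Gaussians. Let $t$ be the largest operator norm of the tensor over assignments of these legs to rows and columns. Then $\mathbb E\|G\|_{2q}^{2q}\le(2q^q)^jt^{2q-2}$.

In our applications $t\ge D^{-O(1)}$. Taking $q=\lceil\log D\rceil$ and using Markov's inequality gives $\|G\|_\infty\le Kt$. For a link state, $-\log t^2$ is the least entropy among the allowed cuts.

*Step 2: constructing $M$ and $N$.* We apply Step 1 three times.

(a) Contract $\Gamma^c$ in $\varphi$, with rows $AB\Gamma$. This gives $\|\tau\|_\infty\le K/d$. Since $\tau$ is supported on the range of $\Pi$, we get $\mathrm{rank}\,\rho\le d$ and $d\tilde\rho\le KV\Pi V^\dagger$.

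(b) For $S\subset\Gamma$, contract $\Gamma\setminus S$ in $\varphi$, with rows $AB$ and columns $C\Gamma^cS$. Put $T_S=d\,GG^\dagger$. The allowed cuts have $I\subset\Gamma\setminus S$, so $\|T_\varnothing\|_\infty\le K$, and $\|T_S\|_\infty\le KD^{-\gamma}$ for $S\ne\varnothing$. Moreover $T_\varnothing=V\Pi V^\dagger$ and $Z(\Pi)=\sum_S(-1)^{|S|}T_S$.

(c) Apply Step 1 to $Z^\circ(\Phi)$, with rows $AA^*$, and transfer the moment bound to $Z(\Phi)$ by Lemma 2. Every cut has entropy at least $2E_W$, by (4). Since $\Pi=\sqrt d\,\Phi$, we get $\|Z(\Pi)\|_{R,\infty}\le K\sqrt d\,e^{-E_W}$.

By (8), $\mathrm{tr}\tilde\rho\ge\frac12$. Put $M=2KZ(\Pi)$ and $N=2K(T_\varnothing-Z(\Pi))$, so that $d\rho\le M+N$. After enlarging $K$,
$$\|d\rho\|_\infty\le K,\quad\|M\|_\infty\le K,\quad\|N\|_\infty\le KD^{-\gamma},\quad\|M\|_{R,\infty}\le K\sqrt d\,e^{-E_W}.\tag{17}$$
We also have the crude bound $\|N\|_{R,\infty}\le\|N\|_2\le D^{O(1)}$.

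*Step 3: many copies.* Fix a network satisfying (17). Then $(d\rho)^{\otimes m}\le(M+N)^{\otimes m}$. Expand the right side into $2^m$ words, and put
$$\theta=\frac{1+\log2K}{\gamma\log D}.$$
Let $N_m$ be the sum of the words with more than $\theta m$ factors of $N$, and let $M_m$ be the rest. Both norms in (17) are multiplicative on tensor products, and $D^\theta=K^{O(1)}$. Hence
$$\|N_m\|_\infty\le(2KD^{-\gamma\theta})^m=e^{-m},\qquad\|M_m\|_{R,\infty}\le\big(K^{O(1)}\sqrt d\,e^{-E_W}\big)^m.$$

Apply Lemma 4 to $\rho^{\otimes m}$, with
$$\ell=m\big(\log(d/K)-1\big),\qquad r=m(E_W-c_0\log K).$$
For a large enough constant $c_0$, independent of $m$ and $D$, it gives $p\le(2+e)e^{-m/2}$.

Every purification has $S(AA')\ge(1-p)r$. Letting $m\to\infty$ proves $E_P^\infty\ge E_W-c_0\log K$, which is the claimed lower bound.

*Step 4: the upper bound.* This is the known geometric purification [11, 12]. Purify $\rho_0$ by the outer ends of the links leaving $AB\Gamma$. Give each to $A'$ or $B'$ according to the side of the minimal cross section on which its inner end lies. The Schmidt rank across $AA'|BB'$ is then at most $e^{E_W}$.

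Now $\rho$ has rank at most $d=\dim A'B'$. By (8) and Uhlmann's theorem, it has a purification on the same space at distance $D^{-\Omega(1)}$ from this one. The Fannes–Audenaert inequality gives $E_P\le E_W+o(1)$. $\square$
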